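\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cj}[1]{\overline{#1}}
\newcommand{\bil}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Or}{O}

\title[Polynomial Parameterisation of Orthogonal Groups and Quadrics]{The Polynomial Parameterisation of Integral Orthogonal Groups and Quadrics}
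\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We prove that the integral orthogonal group of an isotropic quadratic
  form has a subgroup of finite index which is the set of values of one
  polynomial matrix. This includes the integral Lorentz groups of all
  dimensions. As a consequence, we determine which quadratic Diophantine
  equations can be solved completely by finitely many polynomial
  formulas. For Pythagorean $n$-tuples with $n \ge 5$, a single formula
  with integer coefficients suffices.
\end{abstract}

\maketitle

\section{Introduction}

A polynomial family is the set of values that a tuple of integer
polynomials takes at integer arguments. The problem of writing the
solutions of a Diophantine equation as one such family, or as a union of
finitely many, goes back to Skolem \cite{skolem}, who raised it for
$\SL_2(\Z)$; see also \cite{grechuk}. In this article we solve the finite
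union problem for all quadratic equations and for the integral orthogonal
groups of all non-degenerate quadratic forms.

Vaserstein \cite{vaserstein} proved that $\SL_2(\Z)$ is a polynomial
family. He applied this to several quadrics, notably to those whose form
splits off two hyperbolic planes. Larsen and Nguyen \cite{larsen} extended
his theorem to all rings of algebraic integers, which takes care of
isotropic forms in four variables. For forms of Witt index at least two,
the methods of bounded generation are available \cite{erovenko}. What
remains are the forms of Witt index one in five or more variables, above
all $x_1^2+\dots+x_{n-1}^2-x_n^2$. The integral orthogonal group of this
form is not boundedly generated \cite{fujiwara}. Even for its zeros, the
Pythagorean $n$-tuples, the best results we know of stop at $n=6$. Frisch
and Vaserstein \cite{frisch08,frisch12} showed that they form one
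polynomial family for $n=4$ and $n=6$ but not for $n=3$, and for $n=5$
they gave a formula with non-integral coefficients.

One of our tools is also used in kinematics. Li, Schicho and Schröcker \cite{lss}
construct a rational motion of minimal degree with a prescribed trajectory
$x_0+D$. They take the common factor $g$ of $x_0$ and $D\cj{D}$ and obtain
a quaternion polynomial $P$ of norm $g$ as the left gcd of $g$ and $D$.
Their motion is the product of the obvious translation with the rotation
$P$, from which $g$ cancels. We use the first half of this idea over the
integers. A left gcd turns an arbitrary denominator into a value of a norm
polynomial, and this parameterises isotropic vectors. A translation whose
denominator cancels in a product of motions then lets us raise the
dimension by one. In dimensions three and four we rely on
\cite{vaserstein,larsen}.

Section~\ref{sec:model} fixes notation and lists the results we quote.
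Section~\ref{sec:results} treats isotropic vectors (Theorem~\ref{th:1}),
then orthogonal groups (Theorem~\ref{th:2}, the main result), and finally
quadratic equations (Corollary~\ref{cor:1}).

\section{Polynomial families and the Clifford algebra model}
\label{sec:model}

\subsection{Polynomial families}

A subset of $\Z^\nu$ is a \emph{polynomial family} if it equals $F(\Z^k)$
for some $k$ and some $F\in\Z[t_1,\dots,t_k]^\nu$. We call it
\emph{parameterisable} if it is a finite, possibly empty, union of
polynomial families. For this second notion, constant denominators do no
harm.

\begin{lemma}
  \label{lem:denominators}
  If $X\subset\Z^\nu$ is parameterisable and $\varphi$ is a polynomial map
  with rational coefficients, then the set of integer points of
  $\varphi(X)$ is parameterisable.
\end{lemma}
\begin{proof}
  We may assume $X=F(\Z^k)$. Let $c$ be a common denominator of the
  coefficients of $\Phi=\varphi\circ F$. For $t_0\in\Z^k$, the polynomial
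  $\Phi(t_0+ct)-\Phi(t_0)$ has integer coefficients. Take the families
  $\Phi(t_0+ct)$ for those residues $t_0$ modulo $c$ for which
  $\Phi(t_0)$ is integral.
\end{proof}

\subsection{Spin groups and motion polynomials}

Let $q$ be a non-degenerate quadratic form on a rational vector space $V$
of dimension $n$, and put $\bil{x}{y}=q(x+y)-q(x)-q(y)$. The form is
\emph{isotropic} if $q(x)=0$ for some non-zero $x\in V$. In this case there
is a basis $e,f,e_1,\dots,e_r$, with $r=n-2$, such that
\begin{equation*}
  q(\alpha e+\beta f+v_1e_1+\dots+v_re_r)=\alpha\beta+d_1v_1^2+\dots+d_rv_r^2
\end{equation*}
with non-zero integers $d_i$. We write vectors as $(\alpha,\beta,v)$. For
$I\subset\{1,\dots,r\}$, let $L_I$ be the lattice spanned by $e$, $f$ and
the $e_i$ with $i\in I$, and let $V_I$ be its rational span.

The Clifford algebra of $q$ is generated by $V$ subject to $x^2=q(x)$. We
denote by $C_I$ the even Clifford algebra of $L_I$. The group $\Spin(V_I)$
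consists of all $s\in C_I\otimes\Q$ with $s\cj{s}=1$ and
$sV_I\cj{s}=V_I$, where the bar reverses the order of factors. It acts on
$V$ by $s\cdot x=sx\cj{s}$ and fixes $e_i$ for $i\notin I$. Its congruence
subgroups are
\begin{equation*}
  \Gamma_I(m)\coloneqq\Spin(V_I)\cap(1+mC_I).
\end{equation*}
In analogy to \cite{lss}, a \emph{motion polynomial} of $V_I$ is a
polynomial in several variables with coefficients in $C_I\otimes\Q$ whose
values at rational points lie in $\Spin(V_I)$.

If $q(p)=\bil{p}{w}=0$, the \emph{Eichler transformation}
$E(p,w)\coloneqq 1+wp$ belongs to the spin group. Its inverse is $E(p,-w)$
and
\begin{equation*}
  E(p,w)\cdot x=x+\bil{x}{p}w-\bil{x}{w}p-q(w)\bil{x}{p}p.
\end{equation*}
For $w$ orthogonal to $e$ and $f$ this gives
\begin{equation}
  \label{eq:eichler}
  \begin{aligned}
    E(e,w)\cdot(\alpha,\beta,v)&=(\alpha-\bil{v}{w}-\beta q(w),\ \beta,\ v+\beta w),\\
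    E(f,w)\cdot(\alpha,\beta,v)&=(\alpha,\ \beta-\bil{v}{w}-\alpha q(w),\ v+\alpha w).
  \end{aligned}
\end{equation}
Thus $E(e,w)$ translates the point $v/\beta$ by $w$.

Apart from textbook facts on quadratic forms and quaternion orders, we use
three results.
\begin{enumerate}
\item[(A)] If $\oo$ is the ring of integers of a number field, there is a
  matrix in $\SL_2(\Z[t_1,\dots,t_k])$ whose values on $\oo^k$ exhaust
  $\SL_2(\oo)$ \cite{vaserstein,larsen}.
\item[(B)] The rational points of the spin group of a non-degenerate
  isotropic form of dimension at least three are dense in its points over
  the finite adeles (strong approximation,
  \cite[Theorem~7.12]{platonov}).
\item[(C)] Isomorphisms and isogenies over $\Q$ map arithmetic groups to
  arithmetic groups. If $q$ is non-degenerate and $n\ge3$, the orthogonal
  group of a lattice has finitely many orbits on the lattice vectors with
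  a given non-zero value of $q$, and also on the primitive isotropic
  lattice vectors \cite[\S\S8, 9, 15]{borel}.
\end{enumerate}

\section{Integer points as values of polynomials}
\label{sec:results}

\subsection{Isotropic vectors}

We begin with the most classical case.

\begin{theorem}
  \label{th:1}
  For every $n\ge5$, the integer solutions of
  $x_1^2+\dots+x_{n-1}^2=x_n^2$ form a single polynomial family.
\end{theorem}

Call a vector or a quaternion \emph{primitive modulo $a$} if no prime
factor of $a$ divides it. The next lemma is the arithmetic counterpart of
\cite[Lemma~3]{lss}. For Hamilton's quaternions its first assertion is
classical \cite{pall}.

\begin{lemma}
  \label{lem:gcd}
  Let $R=\Z[1/\delta]$ with $\delta\ge1$, and let $\OO$ be an $R$-order in
  a rational quaternion algebra whose right ideals of finite index are
  principal. Let $a>0$ be prime to $2\delta$ and assume
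  $\OO\otimes\Z_\ell\cong M_2(\Z_\ell)$ for all primes $\ell\mid a$. If
  $D\in\OO$ is primitive modulo $a$ and $a\mid D\cj{D}$, then the left gcd
  $P$ of $a$ and $D$ satisfies $P\cj{P}\in aR^\times$. Moreover, there is
  a pure quaternion $u\in\OO$ such that $Pu\cj{P}$ is primitive modulo~$a$.
\end{lemma}
\begin{proof}
  The left gcd is defined by $a\OO+D\OO=P\OO$. In
  $\OO/a\OO\cong M_2(\Z/a\Z)$, the element $D$ is equivalent to
  $\operatorname{diag}(1,0)$. Hence $P\OO$ has index $a^2$. This index
  also equals that of $(P\cj{P})^2R$ in $R$, which proves the first claim.

  Let $\ell\mid a$. As $P$ is a non-zero matrix modulo $\ell$, there is
  $X\in\OO$ with $PX\cj{P}\not\equiv0$. Because of $P\cj{P}\equiv0$, the
  pure quaternion $u=X-\cj{X}$ satisfies
  $Pu\cj{P}\equiv2PX\cj{P}\not\equiv0$ modulo $\ell$. The Chinese
  remainder theorem gives one $u$ for all $\ell$.
\end{proof}

Note that a suitable $D$ exists for every such $a$, for example a lift of
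$\operatorname{diag}(1,0)$. The lemma thus provides one isotropic vector
modulo $a$ in polynomial form. We obtain all others with the scaled
reflections
\begin{equation*}
  \rho_w(v)\coloneqq q(w)v-\bil{v}{w}w,\qquad q(\rho_w(v))=q(w)^2q(v).
\end{equation*}

\begin{lemma}
  \label{lem:reflections}
  Let $a$ be odd and let $q$ be an integral form on $\Z^r$, $r\ge3$, which
  is non-degenerate modulo all prime factors of $a$. If $v_0$, $v$ are
  primitive modulo $a$ and $q(v_0)\equiv q(v)\equiv0\pmod a$, then
  $v\equiv\mu\rho_{w'}\rho_w(v_0)\pmod a$ for some $\mu\in\Z$ and
  $w,w'\in\Z^r$.
\end{lemma}
\begin{proof}
  The quadratic form
  $w\mapsto\bil{\rho_w(v_0)}{v}=q(w)\bil{v_0}{v}-\bil{v_0}{w}\bil{v}{w}$
  is non-zero modulo every prime $\ell\mid a$, because its second term has
  rank one or two and its first term has rank zero or $r$. So we can
  choose $w$ such that $v'\coloneqq\rho_w(v_0)$ has $\bil{v'}{v}$ prime to
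  $a$. For $w'\coloneqq v'-v$ we have
  $q(w')\equiv\bil{v'}{w'}\equiv-\bil{v'}{v}$, whence
  $\rho_{w'}(v')\equiv-\bil{v'}{v}v$.
\end{proof}

\begin{lemma}
  \label{lem:range}
  For $v\in\Z^r$, $r\ge2$, and $b\in\Z$, the vectors $w\in\Z^r$ with
  $\gcd(v+bw)=\gcd(v,b)$ are Zariski dense.
\end{lemma}
\begin{proof}
  We may assume $b\ne0$ and $\gcd(v,b)=1$. Take any $w_1$ with
  $v_1+bw_1\ne0$. For all $w_2$ in a suitable residue class, $v_2+bw_2$ is
  divisible by no prime that divides $v_1+bw_1$ but not $b$. The other
  coordinates are arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:1}]
  The unimodular substitution $a=x_n-x_2$, $b=x_n-x_1$,
  $v=(x_1+x_2-x_n,x_3,\dots,x_{n-1})$ turns the equation into
  \begin{equation}
    \label{eq:cone}
    2ab=|v|^2,\qquad v\in\Z^r,\quad r\ge3.
  \end{equation}
  Let $\mathsf{D}_r\subset\Z^r$ be the lattice of vectors with even
  coordinate sum. In a basis of $\mathsf{D}_r$, the form $|w|^2/2$ has
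  integer coefficients. For $w\in\mathsf{D}_r$, the maps
  \begin{align*}
    T_w(a,b,v)&\coloneqq(a+v^\top w+b|w|^2/2,\ b,\ v+bw),\\
    T'_w(a,b,v)&\coloneqq(a,\ b+v^\top w+a|w|^2/2,\ v+aw)
  \end{align*}
  permute the solutions of \eqref{eq:cone}, with inverses $T_{-w}$ and
  $T'_{-w}$. Two solutions give a third one by
  \begin{equation*}
    (a,b,v)*(a',b',v')\coloneqq(aa',\ a'b+ab'+v^\top v',\ a'v+av').
  \end{equation*}

  We define two polynomial families of solutions. The parameters of the
  first family $X$ are a quaternion $P$ and a pure quaternion $u$ with
  integer coordinates, $\mu\in\Z$, $w,w'\in\Z^r$ and $y\in\mathsf{D}_r$.
  Regard $Pu\cj{P}$ as a vector in $\Z^3\subset\Z^r$ and put
  $\tilde v\coloneqq\rho_{w'}\rho_w(Pu\cj{P})$, with reflections taken for
  the form $|v|^2$. Then $X=(a,b,v)$ is given by
  \begin{equation*}
    a=P\cj{P},\qquad
    b=2\mu^2|w|^4|w'|^4|u|^2a+2\mu\,\tilde v^\top y+a|y|^2/2,\qquad
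    v=2\mu\tilde v+ay.
  \end{equation*}
  It contains every solution with $a$ odd and positive and $v$ primitive
  modulo $a$. Indeed, Lemma~\ref{lem:gcd} for the Hurwitz order yields $P$
  and $u$. Here $P$ can be taken with integer coordinates, after right
  multiplication with a unit. Lemma~\ref{lem:reflections} yields $\mu$,
  $w$, $w'$ with $v\equiv2\mu\tilde v\pmod a$. The vector
  $y=(v-2\mu\tilde v)/a$ lies in $\mathsf{D}_r$ because $v$ does and $a$
  is odd. Finally, $b$ is determined by $a$ and $v$.

  For odd $r$, the second family $Y$ is the constant $(1,0,0)$, which is
  neutral for $*$. For even $r$, let $J$ be multiplication with the
  imaginary unit on $\Z^r=\Z[\qi]^{r/2}$ and put
  \begin{equation*}
    Y(\lambda,w)\coloneqq(1+\lambda^2,\ |w|^2/2,\ w+\lambda Jw),\qquad
    \lambda\in\Z,\ w\in\mathsf{D}_r,
  \end{equation*}
  so that $Y(0,0)=(1,0,0)$. We claim that all solutions are values of
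  \begin{equation}
    \label{eq:family}
    \kappa\,T'_{w_1}T_{w_2}(Y*X),\qquad\kappa\in\Z,\ w_1,w_2\in\mathsf{D}_r.
  \end{equation}

  It suffices to consider a primitive solution $(a,b,v)$. By
  Lemma~\ref{lem:range}, a map $T'_w$ with $w\in2\Z^r$ achieves that
  $\gcd(v)$ divides $2a$. Then no odd prime divides both $v$ and $b$.

  Consider $a(w)\coloneqq a+v^\top w+b|w|^2/2$ for $w\in\mathsf{D}_r$. If
  possible, choose $w_0$ with $a(w_0)$ odd. Otherwise $a$ is even, and so
  is $b\,w^\top w'$ for all $w,w'\in\mathsf{D}_r$. As $r\ge3$, this makes
  $b$ even. Then $v^\top w$ is always even, so all coordinates of $v$ have
  the same parity. By primitivity they are odd, and \eqref{eq:cone} gives
  $8\mid r$. In this exceptional case, $w_0=0$ or $w_0=(2,0,\dots,0)$
  gives $a(w_0)\equiv2\pmod4$. In both cases, Lemma~\ref{lem:range}
  provides $w\in w_0+4\Z^r$ such that no odd prime divides $v+bw$. We
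  apply $T_w$ and change the sign, if necessary, to have $a>0$.

  If $a$ is now odd, the solution is a value of $X$. Otherwise $a=2a'$
  with $a'$ and all coordinates of $v$ odd. Put $w\coloneqq a'(v-Jv)/2$
  and $v'\coloneqq(1-a'^2)v/2$. Then $w\in\mathsf{D}_r$ and $w+Jw=a'v$.
  Moreover, $v'$ is primitive modulo $a'$ and $b'\coloneqq|v'|^2/(2a')$ is
  an integer. Hence $(a',b',v')$ is a value of $X$, and
  $(a,b,v)=Y(1,w)*(a',b',v')$. This proves the claim.
\end{proof}

\begin{example}
  The Pythagorean $7$-tuple $(8,2,2,2,2,1,9)$ has $a=7$, $b=1$ and
  $v=(1,2,2,2,1)$. The left gcd of $7$ and $D=\qi+2\qj+3\qk$ is
  $P=-1-\qi+\qj+2\qk$, with $D=P(1-\qj)$ and $P\cj{P}=7$. For $u=\qi$ we
  get $Pu\cj{P}=(-3,-6,-2,0,0)$. The vectors $w=(0,0,0,1,0)$ and
  $w'=(3,-1,3,-2,-1)$ give $\tilde v=(-18,-162,6,-36,-18)$, and
  $v=-2\tilde v+7y$ with $y=(-5,-46,2,-10,-5)\in\mathsf{D}_5$.
\end{example}

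For a general isotropic form we only need isotropic vectors up to
controlled multiples. From now on, $\delta$ is a sufficiently divisible
positive multiple of $60\,d_1\cdots d_r$ that depends only on the $d_i$.

\begin{lemma}
  \label{lem:cone}
  For $|I|\ge3$ there is a polynomial $p(t)$ with coefficients in $V_I$
  and $q(p(t))=0$ that has the following property. For every primitive
  isotropic $x\in L_I$ there are an integer vector $t$ and an integer
  $\kappa$ dividing a power of $\delta$ with $p(t)=\kappa x$.
\end{lemma}
\begin{proof}
  We may assume $1,2,3\in I$. Let $R=\Z[1/\delta]$ and let $\OO$ be the
  $R$-span of $1$, $\qi$, $\qj$, $\qk$, where $\qi^2=-d_2d_3$,
  $\qj^2=-d_1d_3$ and $\qi\qj=-\qj\qi=d_3\qk$. An order over $\Z$ has
  finitely many classes of right ideals of finite index. After enlarging
  $\delta$ by the indices of representatives, $\OO$ satisfies the
  assumptions of Lemma~\ref{lem:gcd} for all $a$ prime to $\delta$. We
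  identify $e_1,e_2,e_3$ with $d_1\qi,d_2\qj,d_3\qk$. Then
  $u\cj{u}=d_1d_2d_3\,q(u)$ for pure $u$.

  Let $P$, $u$, scalars $\mu,\tau$ and vectors $w,w',w_1,w_2,y$ in the span
  of the $e_i$, $i\in I$, have indeterminate coordinates. Put
  $A\coloneqq P\cj{P}$ and
  $v\coloneqq\mu\rho_{w'}\rho_w(Pu\cj{P})+Ay$. The polynomial $q(v)$ is
  divisible by $A$, so
  \begin{equation*}
    p_0\coloneqq E(f,w_1)E(e,w_2)\cdot(\tau^2A,\ -q(v)/A,\ \tau v)
  \end{equation*}
  is an isotropic polynomial vector.

  Let $x=(\alpha,\beta,v)$ be primitive and isotropic. By
  \eqref{eq:eichler} and Lemma~\ref{lem:range}, a transformation $E(f,w)$
  makes $\gcd(v)$ a divisor of $\alpha$, whence $\gcd(v,\beta)=1$. Now
  $\alpha-\bil{v}{w}-\beta q(w)$ is a non-zero polynomial in $w$. Thus a
  transformation $E(e,w)$ achieves $\gcd(v)=1$ and $\alpha\ne0$. Let $a$
  be the largest divisor of $\alpha$ that is prime to $\delta$.
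  Lemmas~\ref{lem:gcd} and~\ref{lem:reflections} give parameter values in
  $R$ that produce this $v$ and satisfy
  $\tau\coloneqq\alpha/A\in R^\times$. Then
  $(\tau^2A,-q(v)/A,\tau v)=\tau(\alpha,\beta,v)$. Hence $\tau x$ is a
  value of $p_0$ at a point with coordinates in $R$. Finally, put
  $p(t_0,t)\coloneqq t_0^{1+\deg p_0}p_0(t/t_0)$ and take a high power of
  $\delta$ for $t_0$.
\end{proof}

\subsection{Synthesis of integral motions}

For an algebraic group $G\subset\GL_\nu$ over $\Q$ we write
$G(\Z)=G(\Q)\cap\GL_\nu(\Z)$.

\begin{theorem}
  \label{th:2}
  Let $q$ be a non-degenerate isotropic rational quadratic form in $n\ge3$
  variables, and let $G\subset\GL_\nu$ be isomorphic over $\Q$ to $\Or(q)$
  or $\Spin(q)$. Then $G(\Z)$ has a subgroup of finite index which is a
  polynomial family. In particular, $G(\Z)$ is parameterisable.
\end{theorem}

The proof is by induction on the dimension. We move a vector back to its
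place by strong approximation and pass to its stabiliser, as Kneser
\cite{kneser} did for the congruence subgroup problem. The motion that
does this lies in a smaller spin group, conjugated by a translation with an
arbitrarily large denominator. In order to cancel this denominator we have
to treat all congruence levels at once.

The induction starts with two-element sets $J=\{i,j\}$. Let
$K_J=\Q[\omega]/(\omega^2+d_id_j)$, a quadratic field or $\Q\times\Q$, and
let $\oo_J$ be its maximal order. We identify $V_J$ with the Hermitian
matrices over $K_J$ by
\begin{equation*}
  (\alpha,\beta,v)\mapsto
  \begin{pmatrix}\alpha&\xi\\ \cj{\xi}&-d_i\beta\end{pmatrix},
  \qquad\xi=d_iv_i+v_j\omega.
\end{equation*}
The determinant is $-d_iq$, and the action $X\mapsto SXS^*$ gives the usual
isomorphism $\SL_2(K_J)\cong\Spin(V_J)$. Here $S\cdot e=\psi\psi^*$, where
$\psi$ is the first column of $S$. Let $H_J(z)\subset\Spin(V_J)$ correspond
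to the matrices of $\SL_2(\oo_J)$ that are congruent to $1$ modulo $z$. The
isomorphism and its inverse are given by rational polynomials, and we
assume that $\delta$ is a multiple of their denominators. Then
\begin{equation}
  \label{eq:base}
  \Gamma_J(z^2)\subset\Gamma_J(\delta z)\subset H_J(z).
\end{equation}
Here and below, $z$ runs through the positive multiples of $\delta$.

\begin{definition}
  A motion polynomial $F(z,t)$ is \emph{anchored} if $F(0,t)=1$
  identically. A system of subsets $\Sigma_z\subset\Spin(V_I)$ is
  \emph{covered in $V_I$} if there are a number $k$ and finitely many
  anchored motion polynomials $F$ of $V_I$, both independent of $z$, such
  that every element of $\Sigma_z$ is a product of at most $k$ factors of
  the following two types:
  \begin{itemize}
  \item values $F(z,t)$ at integer vectors $t$,
  \item elements of $H_J(z)$ with $J\subset I$, $|J|=2$.
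  \end{itemize}
\end{definition}

Products and inverses of covered systems are covered. The next lemma
contains the cancellation. Its first half is the familiar dilation argument
from the theory of elementary matrices over polynomial rings. Its second
half is related to Vaserstein's use of conjugation by non-integral matrices
in \cite{vaserstein}.

\begin{lemma}
  \label{lem:cancel}
  Let $r\in I$ and let $\Sigma_z$ be covered in $V_{I\setminus\{r\}}$.
  Then the sets
  \begin{equation*}
    \Sigma'_z\coloneqq\bigl\{\gamma h\gamma^{-1}\bigm|
    N\ge1,\ N'\in\Z,\ \gamma=E(e,\tfrac{N'}{N}e_r),\ h\in\Sigma_{zN^2}\bigr\}
  \end{equation*}
  are covered in $V_I$.
\end{lemma}
\begin{proof}
  Put $\lambda=N'/N$, so that $\gamma^{\pm1}=1\pm\lambda e_re$. We
  conjugate the factors of $h$ one at a time and regard $N$, $N'$ as new
  parameters. If $F$ is anchored, then $F(zN^2,t)-1$ is divisible by
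  $zN^2$. Therefore $\gamma F(zN^2,t)\gamma^{-1}-1$ is a polynomial in
  $z$, $N$, $N'$, $t$ that is divisible by $z$.

  Now let $h\in H_J(zN^2)$ with $r\notin J$. Then $h\cdot e_r=e_r$ and
  $h\cdot e=p$, where
  \begin{equation*}
    p=\psi\psi^*,\qquad\psi=(1+zN^2s_1,\ zN^2s_2)^\top,\qquad s_1,s_2\in\oo_J.
  \end{equation*}
  Consequently $\gamma h\gamma^{-1}=\Phi h$ with
  \begin{equation*}
    \Phi\coloneqq\gamma\,E(p,-\lambda e_r)=1+\lambda\gamma e_r(e-p).
  \end{equation*}
  The vector $p$ is isotropic and orthogonal to $e_r$ for \emph{all}
  $s_1,s_2\in K_J$, so we may treat their coordinates in an integral basis
  as free parameters. As $e-p$ is divisible by $zN^2$, the expression
  $\Phi-1$ is a polynomial that is divisible by $z$. Moreover,
  $h\in H_J(z)$.

  Both new polynomials take values in $\Spin(V_I)$ for $N\ne0$. They also
  do so for $N=0$, because the spin group is Zariski closed.
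\end{proof}

We need two lemmas on transitivity. They are of a standard type, but the
uniform bounds in them matter.

\begin{lemma}
  \label{lem:local}
  Let $\ell\ge7$ be prime. Let $\Lambda$ be an integral quadratic
  $\Z_\ell$-lattice which is the orthogonal sum of a hyperbolic plane with
  standard basis $e',f'$ and a lattice $U$ that represents a unit. If
  $x,x'\in\Lambda$ and $q(x)=q(x')$ is a unit, then $x$ is mapped to $x'$
  by a product of five transformations $E(e',w)$ or $E(f',w)$ with
  $w\in U$.
\end{lemma}
\begin{proof}
  Choose $u\in U$ such that $d=q(u)$ is a unit. Write $x=(\alpha,\beta,v)$
  and $\theta=q(x)$, and use \eqref{eq:eichler}. If $\beta$ is not a unit,
  one transformation $E(f',w)$ makes it one. Indeed, $w=u$ or $w=-u$ works
  if $\alpha$ is a unit, and $w=v$ works otherwise. We do the same with
  $x'=(\alpha',\beta',v')$ and put $\eta\coloneqq\beta'/\beta$.

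  There are $s,s'\in\Z_\ell$ such that
  $\theta-ds'^2=\eta(\theta-ds^2)$ is a unit. If $\eta\equiv1\pmod\ell$,
  choose $s$ such that $s$ and $\theta-ds^2$ are units and solve for $s'$
  by Hensel's lemma. Otherwise the equation defines a smooth conic modulo
  $\ell$ with at least $\ell-1$ affine points. At most four of them have
  $ds^2\equiv\theta$, and we lift one of the others.

  Now a transformation $E(e',w)$ changes $v$ to $su$, which makes
  $\alpha=(\theta-ds^2)/\beta$ a unit. A transformation $E(f',w)$ changes
  $su$ to $s'u$ and thereby $\beta$ to $\beta'$. A transformation
  $E(e',w)$ changes $s'u$ to $v'$ and thereby $\alpha$ to $\alpha'$.
\end{proof}

\begin{lemma}
  \label{lem:global}
  Let $1\in I$, $|I|\ge2$, and let $M$ be a positive multiple of $\delta$.
  If $x\in e_1+\delta^2ML_I$ and $q(x)=d_1$, then $x=h\cdot e_1$ for some
  $h\in\Gamma_I(M)$.
\end{lemma}
\begin{proof}
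  Let $\mathcal{K}_\ell$ be the compact open group of $\ell$-adic spin
  elements in $1+MC_I\otimes\Z_\ell$. For $\ell\nmid M$, it contains an
  element that maps $e_1$ to $x$, by Lemma~\ref{lem:local}. For
  $\ell\mid M$, consider $s\coloneqq(e_1+x)e_1/(2d_1)\in1+\delta MC_I$. It
  satisfies $se_1=xs$. The scalar $s\cj{s}\in1+\delta M\Z$ has a square
  root in $1+M\Z_\ell$, because $4\mid\delta$. Dividing $s$ by this root,
  we again get an element of $\mathcal{K}_\ell$ that maps $e_1$ to $x$.

  By Witt's theorem, some rational isometry of $V_I$ maps $e_1$ to $x$. We
  can correct its determinant and spinor norm by an isometry of
  $\Q e+\Q f$. So there is $s_0\in\Spin(V_I)$ with $s_0\cdot e_1=x$. The
  stabiliser of $e_1$ is the spin group of the isotropic space
  $V_{I\setminus\{1\}}$, whose dimension is at least three. Its finite
  adelic points $s_1$ with $s_0s_1\in\prod_\ell\mathcal{K}_\ell$ form an
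  open set, and this set is non-empty by the first paragraph. By (B) it
  contains a rational point $s_1$. Put $h\coloneqq s_0s_1$.
\end{proof}

\begin{lemma}
  \label{lem:induction}
  For every $I$ with $|I|\ge2$ there is a positive integer $c$ such that
  the groups $\Gamma_I(z^c)$ are covered in $V_I$.
\end{lemma}
\begin{proof}
  For $|I|=2$ this is \eqref{eq:base}. Let $|I|\ge3$. After renumbering we
  have $1,r\in I$. Assume that the claim holds with a common exponent $c$
  for $I'\coloneqq I\setminus\{r\}$ and $I''\coloneqq I\setminus\{1\}$. We
  prove it for $I$ with exponent $5c$. Put $m\coloneqq z^c$ and let
  $g\in\Gamma_I(m^5)$, so that $g\cdot e_1\in e_1+m^5L_I$.

  \emph{Step 1: The translation.} Put $g_0\coloneqq E(f,m^3e_1)$. This is
  a value of the anchored motion polynomial $E(f,zte_1)$. By
  \eqref{eq:eichler}, the vector
  $x\coloneqq g_0g\cdot e_1=(\alpha,\beta,v)$ satisfies
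  \begin{equation*}
    x\in e_1+m^3L_I,\qquad\beta\equiv-2d_1m^3\pmod{m^5},\qquad
    v_r\equiv0\pmod{m^5}.
  \end{equation*}
  Because $2d_1$ divides $m$, we have $\beta\ne0$, and every prime factor
  of $m$ occurs in $v_r$ to a higher power than in $\beta$. Hence
  $v_r/\beta=N'/N$ with $N\ge1$ prime to $m$. Put
  $\gamma\coloneqq E(e,\frac{N'}{N}e_r)$. This translation fixes $e_1$, and
  the hyperplane $W\coloneqq\gamma\cdot V_{I'}$ contains $e_1$ and $x$. Let
  $\Lambda\coloneqq W\cap L_I$.

  \emph{Step 2: The primes of the denominator.} Let $\ell\mid N$. Then
  $\ell\nmid\delta$, and $\Lambda/\ell\Lambda$ is a hyperplane in a
  non-degenerate space of dimension at least five. Its radical has
  dimension at most one. Hence
  $\Lambda_\ell\coloneqq\Lambda\otimes\Z_\ell$ has a unimodular orthogonal
  summand of rank three. This summand splits off a hyperbolic plane, so
  Lemma~\ref{lem:local} applies. It gives five transformations
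  $E(p_\ell,w_\ell)$ whose product maps $x$ to $e_1$. For each of them
  there is $p'_\ell\in\Lambda_\ell$ with $\bil{p_\ell}{p'_\ell}=1$.

  We approximate each of the five factors, simultaneously for all
  $\ell\mid N$. All congruences in this paragraph are modulo $N^{2c+2}$.
  The projective quadric of $W$ is smooth and has a rational point, so it
  satisfies weak approximation. Thus there is a primitive isotropic
  $p\in\Lambda$ with $p\equiv\eps_\ell p_\ell$ for units
  $\eps_\ell\in\Z_\ell$. By Lemma~\ref{lem:cone}, we may replace $p$ by an
  integer multiple of the form $p(t)$ and keep this property. Choose
  $w_1,w_2\in\Lambda$ with $w_1\equiv\eps_\ell^{-1}p'_\ell$ and
  $m^3w_2\equiv\eps_\ell^{-1}w_\ell$, and put
  \begin{equation*}
    w\coloneqq m^3\bigl(\bil{p}{w_1}w_2-\bil{p}{w_2}w_1\bigr).
  \end{equation*}
  Then $\bil{p}{w}=0$ and $w\equiv\eps_\ell^{-1}w_\ell$, whence
  $E(p,w)\equiv E(p_\ell,w_\ell)$. The element $E(p,w)$ preserves $W$,
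  lies in $\Gamma_I(m^3)$, and is a value of the anchored motion polynomial
  \begin{equation*}
    E\bigl(p(t),\ z(\bil{p(t)}{y_1}y_2-\bil{p(t)}{y_2}y_1)\bigr),
    \qquad y_1,y_2\in L_I.
  \end{equation*}
  Let $g_1$ be the product of these five elements. For $N=1$ we simply
  take $g_1=1$. Since $m$ and $N$ are coprime,
  \begin{equation}
    \label{eq:close}
    g_1\cdot x\in W\cap(e_1+m^3N^{2c+2}L_I).
  \end{equation}

  \emph{Step 3: The motion in the hyperplane.} Put
  $M\coloneqq(zN^2)^c=mN^{2c}$. We have
  $\gamma^{-1}\cdot L_I\subset N^{-2}L_I$, so \eqref{eq:close} implies
  \begin{equation*}
    \gamma^{-1}g_1\cdot x\in e_1+m^3N^{2c}L_{I'}\subset e_1+\delta^2ML_{I'}.
  \end{equation*}
  By Lemma~\ref{lem:global}, this vector is $h\cdot e_1$ for some
  $h\in\Gamma_{I'}((zN^2)^c)$. The element
  $g_2\coloneqq\gamma h\gamma^{-1}$ maps $e_1$ to $g_1\cdot x$. It lies in
  $\Gamma_I(m)$, because $\gamma^{\pm1}\in N^{-1}C_I$.

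  \emph{Step 4: The stabiliser.} The element
  $g_3\coloneqq g_2^{-1}g_1g_0g$ of $\Gamma_I(m)$ fixes $e_1$. Hence it
  lies in $\Spin(V_{I''})\cap(1+mC_I)=\Gamma_{I''}(z^c)$. In the
  factorisation
  \begin{equation*}
    g=g_0^{-1}g_1^{-1}g_2g_3,
  \end{equation*}
  each factor belongs to a covered system that does not depend on $g$. For
  $g_0$ and $g_1$ this holds by construction, for $g_3$ by the induction
  hypothesis, and for $g_2$ by the induction hypothesis and
  Lemma~\ref{lem:cancel}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2}]
  We first show that some arithmetic subgroup $\Gamma$ of $\Spin(V)$ is
  contained in the values of finitely many motion polynomials at integer
  points. For $n=3$ the spin group is $\SL_2$ and this is (A). For
  $n\ge4$, apply Lemma~\ref{lem:induction} with $I=\{1,\dots,r\}$ and
  $z=\delta$, and put $\Gamma\coloneqq\Gamma_I(\delta^c)$. By (A), each
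  group $H_J(\delta)\subset\SL_2(\oo_J)$ is contained in the values of one
  motion polynomial. (If $\oo_J=\Z\times\Z$, use (A) twice.) There are
  only finitely many products of bounded length of the motion polynomials
  involved, each factor with its own parameters. Their values contain
  $\Gamma$.

  The natural map from the spin group to $G$ is given by rational
  polynomials. By (C), finitely many translates of the image of $\Gamma$
  contain $G(\Z)$. As the determinant is $\pm1$ on $G(\Q)$, the group
  $G(\Z)$ consists of all integer matrices in $G(\Q)$. Hence
  Lemma~\ref{lem:denominators} shows that $G(\Z)$ is a finite union of
  polynomial families $X_1,\dots,X_k$.

  Inverses and products of polynomial families in $G(\Z)$ are polynomial
  families. Thus $X\coloneqq\prod_iX_iX_i^{-1}$ is one. It contains each of
  the symmetric sets $X_iX_i^{-1}$, so $\Delta\coloneqq\bigcup_jX^j$ is a
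  group. Choose $g_i\in X_i$. Then $G(\Z)=\bigcup_iXg_i$, so $\Delta$ has
  finite index and is the union of those $Xg_i$ with $g_i\in\Delta$. These
  finitely many $g_i$ lie in one power $X^j$. Therefore $\Delta=X^{j+1}$
  is a polynomial family.
\end{proof}

We can now decide the question for an arbitrary quadratic equation
\begin{equation}
  \label{eq:quadratic}
  q(x_1,\dots,x_s)+l(x_1,\dots,x_n)+c=0
\end{equation}
with integer coefficients, where $l$ is a linear form. A unimodular change
of variables ensures that $q$ is non-degenerate in $s\le n$ variables.

\begin{corollary}
  \label{cor:1}
  The integer solutions of \eqref{eq:quadratic} fail to be a finite union
  of polynomial families if and only if $l$ depends only on
  $x_1,\dots,x_s$, the form $q$ is anisotropic over $\Q$, and there are
  infinitely many solutions in $\Z^s$.
\end{corollary}
\begin{proof}
  If $l$ involves some $x_i$ with $i>s$, solve for it and apply
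  Lemma~\ref{lem:denominators}. Otherwise these variables are free and we
  may assume $s=n$.

  If $q$ is anisotropic, every polynomial solution is constant, because
  the leading homogeneous part of a non-constant one would be a zero of
  $q$. So the solution set is parameterisable exactly if it is finite.

  Let $q$ be isotropic. Completing the square and clearing denominators
  embeds the solutions, by an invertible affine map, in the integer
  solutions of an equation $q(y)=c'$. By Lemma~\ref{lem:denominators} it
  is enough to treat the latter. For $n=2$ the form is a product of linear
  forms, and the solutions are finite in number or fill two lines. For
  $n\ge3$ and $c'\ne0$, they form finitely many orbits of the integral
  orthogonal group by (C), and each orbit is parameterisable by
  Theorem~\ref{th:2}. For $c'=0$ the same holds for the primitive
  solutions, and one more parameter gives their multiples.
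\end{proof}

\begin{example}
  For every $n\ge2$ and every integer $c$, the integer solutions of
  $x_1^2+\dots+x_{n-1}^2-x_n^2=c$ are given by finitely many polynomial
  formulas. The same is true for $x_1x_2=x_3^2+\dots+x_n^2+c$. It is false
  for $x_1^2+x_2^2+x_3^2-7x_4^2=1$, whose form is anisotropic and which
  contains the solutions of a Pell equation.
\end{example}

If $B$ is a rational quaternion algebra, the group $\SL_2(B)$ of matrices
of reduced norm one is the spin group of the orthogonal sum of a hyperbolic
plane and the norm form of $B$ \cite[\S\S15, 16]{knus}. So
Theorem~\ref{th:2} also gives a quaternionic version of Vaserstein's
theorem.

\begin{corollary}
  \label{cor:2}
  For every order $\OO$ in a rational quaternion algebra, for instance the
  Hurwitz order, $\SL_2(\OO)$ has a subgroup of finite index which is a
  polynomial family.
\end{corollary}

\section{Discussion of results}

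For an anisotropic form, every polynomial isometry is constant. Together
with Theorem~\ref{th:2}, this shows that an infinite integral orthogonal
group in at least three variables is parameterisable exactly if the form is
isotropic. One hyperbolic plane suffices and bounded generation is not
needed. Together with \cite{frisch08,frisch12}, Theorem~\ref{th:1} shows
that, among the Pythagorean $n$-tuples with $n\ge3$, only the triples fail
to form a single polynomial family.

The formula \eqref{eq:family} is explicit and independent of (A), (B) and
(C). In contrast, the proof of Theorem~\ref{th:2} uses the induction
hypothesis twice in each step, and we have made no attempt to keep the
number of parameters or the degrees small.

Several questions remain. Is the group of integer points of every isotropic
almost simple group over $\Q$ parameterisable? Our induction needs an
isotropic stabiliser of two vectors, and it does not reach the Picard
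modular groups in $\mathrm{SU}(2,1)$. What is the smallest possible index
in Theorem~\ref{th:2}? Finally, in the spirit of \cite{lss}, what is the
minimal degree of a single formula for Pythagorean $n$-tuples?

\end{document}
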